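\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\let\eps\varepsilon
\let\hat\widehat
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\Uad}{\mathcal U_{ad}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{A short proof of well-posedness and optimality conditions\\
for a Cahn--Hilliard--Oono system\\ with control in the mass term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the main results of Colli, Gilardi, Rocca and Sprekels on a controlled Cahn--Hilliard--Oono system with a general, possibly singular, potential. For well-posedness, both Laplacians and the monotone nonlinearity are replaced by their Yosida approximations. The system becomes a Lipschitz ordinary differential equation in $L^2$, and one energy inequality and one limit give a solution. The same equation gives the regularity theorem, from which the two-dimensional separation property follows in a few lines. The optimality condition is read off from an exact formula for the increment of the cost, with no linearized system. Some hypotheses are removed, and a compatibility condition that is insufficient for nonsymmetric potentials is corrected.
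\end{abstract}

\section{Introduction}

The subject of this paper is the Cahn--Hilliard--Oono system
\begin{align}
 &\dt\phi+\phi-\Delta\mu=u,\qquad \mu=-\Delta\phi+f'(\phi)
 &&\text{in } Q:=\Omega\times(0,T),\label{I1}\\
 &\partial_\nu\mu=\partial_\nu\phi=0&&\text{on }\partial\Omega\times(0,T),\\
 &\phi(0)=\phi_0&&\text{in }\Omega,\label{I3}
\end{align}
for an order parameter $\phi$ and a chemical potential $\mu$ in a domain $\Omega\subset\R^d$, $1\le d\le3$. The source $u$ acts as a control. The potentials one has in mind are the quartic $\frac14(r^2-1)^2$, the logarithmic potential
\begin{equation}\label{log}
 f_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_1r^2,\qquad c_1>1,
\end{equation}
and the double obstacle potential, equal to $-c_2r^2$ on $[-1,1]$ and to $+\infty$ elsewhere. For the last one, the second equation in \eqref{I1} is an inclusion.

For constant $u$ the model goes back to \cite{OP}, and the logarithmic case was analyzed in \cite{GGM}. Variable controls were treated by Colli, Gilardi, Rocca and Sprekels \cite{CGRS}. Their two main results are a well-posedness theorem and a first-order optimality condition \cite[Thms.~2.3 and 2.10]{CGRS}. Regularity and separation results link the two.

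Existence is obtained in \cite{CGRS} by regularizing the potential, adding a Faedo--Galerkin scheme, and taking two limits with the help of six a priori estimates. The other proofs we know for systems of this kind also use two approximations, or rely on an abstract theory of evolution equations (see, e.g., \cite{KNP,CF}), or discretize in time. For the optimality condition, \cite{CGRS} solves the linearized system, proves Fr\'echet differentiability of the control-to-state map, and solves the adjoint system by a further Galerkin scheme. Later work, such as \cite{ACGW,GRS,CRS}, also goes through Fr\'echet differentiability, while \cite{Sc} uses weak G\^ateaux differentiability.

We prove both main results, and the links between them, by shorter arguments.
\begin{itemize}
\item We replace $-\Delta$ by its Yosida approximation in \emph{both} equations. The approximate problem is then solved by the Picard--Lindel\"of theorem, and its solution can be differentiated in time. Unlike a Galerkin projection, this approximation allows monotone functions of $\phi$ as test functions. Hence all bounds are available at a single level.
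\item We test the equation for the difference of two states by the adjoint state. This gives the increment of the cost up to a remainder that is quadratic by a Lipschitz estimate.
\end{itemize}
No result of \cite{CGRS} is used. We do not revisit the existence of minimizers \cite[Thm.~2.9]{CGRS}, which is an application of the direct method, or the auxiliary \cite[Prop.~2.5]{CGRS}, which we do not need. As printed, \cite[Thm.~2.3]{CGRS} fails for some potentials with a nonsymmetric domain. Remark~\ref{Rcomp} gives a counterexample and shows that our hypothesis covers every case reached by the original proof.

The ingredients have precedents. The closest one to our approximation is the relaxation of Perthame and Poulain \cite{PP}, where a resolvent smooths the Laplacian in the chemical potential; that system is itself solved by regularization and a Galerkin scheme. Our approximate equation can also be viewed as a doubly nonlocal equation in the sense of \cite{Gal}. The bound for the mean value of $\mu$ is a variant of a device from \cite{KNP,MZ}, and the computations in Sections~\ref{CD} and~\ref{SReg} are the standard ones for such systems. The Trudinger--Moser inequality was used for separation in \cite{MZ,GGM}, and purely elliptic proofs of separation appear in \cite{HW,GGG}. We finish that argument by comparing H\"older continuity with integrability, as is done for thin films in \cite{BF}. Increment formulas are classical in optimal control \cite{Ro}; see \cite{IKP} for their use to avoid differentiating the state.

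Section~\ref{ST} contains the statements. Well-posedness is proved in Sections~\ref{CD} and~\ref{EX}, regularity and separation in Section~\ref{RS}, and the optimality condition in Section~\ref{CP}, which does not depend on Section~\ref{RS}.

\section{Statement of the problem and results}\label{ST}

Let $\Omega$ be bounded, connected and smooth, and let
\[
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_\nu v=0\}.
\]
The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\bar v$ is the mean value of $v\in V^*$. We write $L^2(X)$ for $L^2(0,T;X)$, and similarly $L^\infty(X)$, $H^1(X)$, $C(X)$. The Neumann Laplacian $A:V\to V^*$ is given by $\langle Av,w\rangle=\int_\Omega\nabla v\cdot\nabla w$. It extends to $A:H\to W^*$ by $\langle Av,w\rangle=(v,Aw)$. If $v\in V$ and $Av\in H$, then $v\in W$ and $\|v\|_W\le c(\|v\|+\|Av\|)$.

Throughout, as in \cite{CGRS},
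\begin{equation}\label{hpf}
\begin{aligned}
 &f=\hat\beta+\hat\pi,\qquad \hat\beta:\R\to[0,+\infty]\text{ is convex and l.s.c.},\quad \hat\beta(0)=0,\\
 &\hat\pi\in C^1(\R),\qquad \pi:=\hat\pi'\text{ is Lipschitz continuous with constant }L .
\end{aligned}
\end{equation}
We put $\beta:=\partial\hat\beta$ and denote by $D$ the interior of its domain. For \eqref{log} we take $\hat\pi(r)=-c_1r^2$. The data satisfy
\begin{equation}\label{hpd}
 u\in L^2(Q),\qquad \phi_0\in V,\qquad \hat\beta(\phi_0)\in L^1(\Omega).
\end{equation}
This is weaker than in \cite{CGRS}, where $u$ is bounded and $\phi_0\in W$ has its range in $D$.

A \emph{solution} of \eqref{I1}--\eqref{I3} is a triplet with $\phi\in H^1(V^*)\cap L^\infty(V)$, $\mu\in L^2(V)$, $\xi\in L^2(H)$, such that $\phi(0)=\phi_0$ and, almost everywhere,
\begin{equation}\label{P}
 \dt\phi+\phi+A\mu=u,\qquad \mu=A\phi+\xi+\pi(\phi),\qquad \xi\in\beta(\phi).
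\end{equation}
The second equation forces $\phi\in L^2(W)$. Taking mean values in the first one, we find that $\bar\phi$ equals
\begin{equation}\label{mean}
 m(t):=e^{-t}\bar\phi_0+\int_0^te^{-(t-s)}\bar u(s)\,ds .
\end{equation}
Our compatibility condition is that
\begin{equation}\label{comp}
 m([0,T])\subset\mathcal I\quad\text{for some compact interval }\mathcal I\subset D .
\end{equation}

\begin{remark}\label{Rcomp}
Condition \eqref{comp} holds for all $u$ with $\|u\|_{L^\infty(Q)}\le M$ if and only if
\begin{equation}\label{compM}
 \bar\phi_0\in D\quad\text{and}\quad e^{-T}\bar\phi_0\pm(1-e^{-T})M\in D .
\end{equation}
One can then take for $\mathcal I$ the convex hull of these three points, which does not depend on $u$.

The assumption in \cite{CGRS} is $\bar\phi_0\pm M\in D$. It implies \eqref{compM} if $D$ is symmetric, as for the three potentials above. In \cite{CGRS} it is used through the inclusion $m(t)\in[\bar\phi_0-M,\bar\phi_0+M]$, which is a special case of \eqref{comp}. However, that inclusion is derived in \cite[Rem.~2.2]{CGRS} from a version of \eqref{mean} that lacks the factor $e^{-t}$ in front of $\bar\phi_0$, and in general the assumption does not give existence. Take
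\[
 \hat\beta(r)=r-\ln(1+r),\quad D=(-1,+\infty),\quad \pi=0,\quad \phi_0=2,\quad M=2,\quad u=-2 .
\]
Then $\bar\phi_0\pm M\in D$, but $m(t)=4e^{-t}-2<-1$ for $t>\ln4$. So there is no solution if $T>\ln 4$. There is none for $T=\ln4$ either: uniqueness on shorter intervals would give $\phi=m$, and $\beta(m)\notin L^2(0,T)$. Thus $D$ cannot be replaced by its closure in \eqref{comp}. The later paper \cite{GRS} uses a condition that here reads $-(\bar\phi_0)^--M,\ (\bar\phi_0)^++M\in D$, and this does imply \eqref{compM}.
\end{remark}

\begin{theorem}\label{TW}
Under \eqref{hpf}, \eqref{hpd} and \eqref{comp}, there is a solution such that
\begin{equation}\label{K1}
 \|\phi\|_{H^1(V^*)\cap L^\infty(V)\cap L^2(W)}+\|\mu\|_{L^2(V)}+\|\xi\|_{L^2(H)}\le K_1,
\end{equation}
where $K_1$ depends only on $f,\Omega,T,\phi_0,\mathcal I$ and a bound for $\|u\|_{L^2(Q)}$. Any two solutions with the same initial datum and sources $u_1,u_2\in L^2(Q)$ satisfy
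\begin{equation}\label{cd1}
 \|\phi_1-\phi_2\|_{C(V^*)\cap L^2(V)}\le C_1\bigl(\|u_1-u_2\|_{L^1(V^*)}+\|\bar u_1-\bar u_2\|_{L^1(0,T)}^{1/2}\bigr),
\end{equation}
where $C_1$ depends only on $L,\Omega,T$ and a bound for $\|\xi_i\|_{L^1(Q)}$. Hence $\phi$ is unique, and so are $\mu$ and $\xi$ if $\beta$ is single-valued.
\end{theorem}

The next statement contains \cite[Thm.~2.4 and Prop.~2.6]{CGRS}, with the same correction of the compatibility condition.

\begin{theorem}\label{TR}
Assume in addition that $0\in D$, that $\beta$ is single-valued and locally Lipschitz in $D$, that $u\in H^1(H)$, and that $\phi_0\in W\cap H^3(\Omega)$ with $\phi_0(\overline\Omega)\subset D$.
\begin{itemize}
\item[(i)] There is a solution with
$\|\phi\|_{H^1(V)\cap L^\infty(W)\cap C(\overline Q)}+\|\mu\|_{L^\infty(V)}+\|\xi\|_{L^\infty(H)}\le K_2$.
\item[(ii)] If $d=2$ and $f=f_{log}$, then $|\phi|\le1-\sigma$ in $\overline Q$ for some $\sigma>0$.
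\item[(iii)] If, in case (ii), also $A\phi_0\in W$, then
$\|\dt\phi\|_{L^\infty(H)\cap L^2(W)}+\|\mu\|_{L^\infty(Q)}+\|\xi\|_{L^\infty(Q)}\le K_3$.
\end{itemize}
The constants $K_2,\sigma,K_3$ depend only on $f,\Omega,T,\phi_0,\mathcal I$ and a bound for $\|u\|_{H^1(H)}$.
\end{theorem}

We turn to the control problem. Fix $\alpha_1,\dots,\alpha_4,M,M'\ge0$, $\phi_Q,\mu_Q\in L^2(Q)$ and $\phi_\Omega\in H$. The cost
\[
 \mathcal J(u):=\frac{\alpha_1}2\int_Q|\phi-\phi_Q|^2+\frac{\alpha_2}2\int_\Omega|\phi(T)-\phi_\Omega|^2
 +\frac{\alpha_3}2\int_Q|\mu-\mu_Q|^2+\frac{\alpha_4}2\int_Q|u|^2,
\]
where $(\phi,\mu)$ is the state of $u$, is to be minimized over the convex set
\[
 \Uad:=\{u\in H^1(H)\cap L^\infty(Q):\ \|u\|_{L^\infty(Q)}\le M,\ \|\dt u\|_{L^2(Q)}\le M'\}.
\]
As in \cite{CGRS}, we assume that there is a compact interval $[a,b]$ such that
\begin{equation}\label{GB}
\begin{aligned}
 &f\text{ is of class }C^3\text{ in a neighborhood of }[a,b],\\
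 &a\le\phi\le b\text{ a.e.\ in $Q$ for every solution with }u\in\Uad .
\end{aligned}
\end{equation}
For $\phi_0$ as in Theorem~\ref{TR} and under \eqref{compM}, that theorem shows that \eqref{GB} holds if $f\in C^3(\R)$, or if $d=2$ and $f=f_{log}$. Given $u^*\in\Uad$ with state $(\phi^*,\mu^*)$, put
\[
 \kappa:=f''(\phi^*),\quad g_1:=\alpha_1(\phi^*-\phi_Q),\quad g_2:=\alpha_2(\phi^*(T)-\phi_\Omega),\quad g_3:=\alpha_3(\mu^*-\mu_Q).
\]
The adjoint system is
\begin{equation}\label{adj}
 -\dt p+p+Aq+\kappa q=g_1,\qquad q=Ap-g_3,\qquad p(T)=g_2 .
\end{equation}

\begin{theorem}\label{TO}
Assume \eqref{hpf} and \eqref{GB}, and let $\phi_0$ be as in \eqref{hpd} with $\bar\phi_0\in D$. Then every admissible control has exactly one state. For $u^*\in\Uad$, system \eqref{adj} has a unique solution with $p\in H^1(W^*)\cap L^2(W)$ and $q\in L^2(H)$. If $u^*$ is optimal, then
\begin{equation}\label{VI}
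 \int_Q(p+\alpha_4u^*)(u-u^*)\ge0\qquad\text{for every }u\in\Uad .
\end{equation}
If $\alpha_2\phi_\Omega\in V$ and $\alpha_3\mu_Q\in L^2(V)$, then moreover $p\in H^1(V^*)\cap L^\infty(V)$ and $q\in L^2(V)$.
\end{theorem}

This contains \cite[Thm.~2.10]{CGRS}, where the factor $u^*$ after $\alpha_4$ is omitted by a misprint. The hypotheses $\nabla\phi^*\in L^\infty(L^4(\Omega))$ and $\alpha_1\phi_Q\in L^2(V)$ made there are not needed.

Besides Poincar\'e's inequality and the embedding $W\subset C^{0,1/2}(\overline\Omega)$, we use four standard tools.
\begin{itemize}
\item[(G)] \emph{Gronwall's lemma.} Let $Y\ge0$ be absolutely continuous and $X,k,l\ge0$ integrable, with $Y'+X\le CY+k\sqrt Y+l$. Then, for $t\le T$,
\[
 \sup_{[0,t]}Y+\int_0^tX\le c(C,T)\Bigl(Y(0)+\Bigl(\int_0^tk\Bigr)^2+\int_0^tl\Bigr).
\]
(Bound $\int k\sqrt Y$ by $(\sup Y)^{1/2}\int k$, apply the usual lemma, and absorb.)
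\item[(S)] \emph{Compactness} \cite[Cor.~4]{Si}. If $X_0\subset X_1\subset X_2$ are Banach spaces and the first embedding is compact, then $L^\infty(X_0)\cap H^1(X_2)$ embeds compactly in $C(X_1)$.
\item[(L)] \emph{Lions' theorem} \cite[Ch.~3]{LM}. Let $B(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $W$, measurable in $t$, with $B(t;w,w)\ge c^{-1}\|w\|_W^2-c\|w\|^2$. For $F\in L^2(W^*)$ and $v_0\in H$, the problem $\dt v+B(t;v,\cdot)=F$, $v(0)=v_0$ has a unique solution in $H^1(W^*)\cap L^2(W)$, depending continuously on $(F,v_0)$. This space embeds in $C(H)$, and $\frac d{dt}(v,w)=\langle\dt v,w\rangle+\langle\dt w,v\rangle$ for any two of its elements.
\item[(T)] \emph{The Trudinger--Moser inequality} \cite[Thm.~2.2]{NSY}. If $d=2$, then $\int_\Omega e^{|v|}\le c\,e^{c\|v\|_V^2}$ for $v\in V$.
\end{itemize}
The letter $c$ denotes positive constants that depend only on the quantities allowed in the statement being proved, and never on the parameter $\eps$ below.

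\section{Continuous dependence and uniqueness}\label{CD}

For two solutions we write $y:=\phi_1-\phi_2$, $z:=\mu_1-\mu_2$ and $h:=u_1-u_2$.

\step{Proof of \eqref{cd1}}
Let $\mathcal N$ be the inverse of $A$ on elements with zero mean. For such elements, $\|v\|_*:=\langle v,\mathcal Nv\rangle^{1/2}$ is equivalent to the norm of $V^*$, and $\|v\|^2\le\|v\|_*\|\nabla v\|$ if $v\in V$. By \eqref{mean},
\[
 |\bar y|\le\eta:=\|\bar h\|_{L^1(0,T)}\le c\|h\|_{L^1(V^*)} .
\]
The function $\psi:=y-\bar y$ satisfies $\dt\psi+\psi+Az=h-\bar h$ and $\psi(0)=0$. Testing by $\mathcal N\psi$ gives
\[
 \tfrac12\tfrac d{dt}\|\psi\|_*^2+(z,\psi)\le c\|h\|_{V^*}\|\psi\|_* .
\]
Since $(\xi_1-\xi_2,y)\ge0$ and $\|\psi\|^2\le\|y\|^2=\|\psi\|^2+|\Omega|\bar y^2$, we have
\begin{align*}
 (z,\psi)&\ge\|\nabla\psi\|^2-\eta\|\xi_1-\xi_2\|_{L^1(\Omega)}-L\|y\|^2\\
 &\ge\tfrac12\|\nabla\psi\|^2-c\|\psi\|_*^2-\eta\|\xi_1-\xi_2\|_{L^1(\Omega)}-c\eta^2 .
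\end{align*}
Now (G) yields \eqref{cd1}. So $\phi$ is unique, and \eqref{P} determines $\xi$ and $\mu$ if $\beta$ is single-valued. \qed

\begin{lemma}\label{Lip}
Let two triplets solve \eqref{P} on $(0,t)$, $t\le T$, with possibly different initial values. Suppose that $|z-Ay|\le K|y|$ almost everywhere. Then, with $c=c(K,\Omega,T)$,
\[
 \|y\|_{C([0,t];H)\cap L^2(0,t;W)}+\|z\|_{L^2(0,t;H)}\le c\bigl(\|y(0)\|+\|h\|_{L^1(0,t;H)}\bigr).
\]
\end{lemma}

The hypothesis holds when $\phi_1,\phi_2$ take values in an interval on which $f'$ is $K$-Lipschitz, because then $z-Ay=f'(\phi_1)-f'(\phi_2)$.

\begin{proof}
Test $\dt y+y+Az=h$ by $y$. Since $(z,Ay)\ge\frac12\|Ay\|^2-\frac12K^2\|y\|^2$, we get
\[
 \tfrac d{dt}\|y\|^2+\|Ay\|^2\le K^2\|y\|^2+2\|h\|\,\|y\| .
\]
Apply (G), and note that $\|z\|\le\|Ay\|+K\|y\|$.
\end{proof}

\section{Approximation and existence}\label{EX}

\subsection{Approximation}

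For $\eps\in(0,1)$ and $v\in H$, define
\[
 R_\eps:=(\mathrm{Id}+\eps A)^{-1},\qquad A_\eps:=AR_\eps=\eps^{-1}(\mathrm{Id}-R_\eps),\qquad |v|_\eps^2:=(A_\eps v,v).
\]
The resolvent $R_\eps$ preserves mean values, commutes with $A$, and is a contraction in $H$, $V$ and $V^*$. The operator $A_\eps$ is bounded, symmetric and nonnegative in $H$, and it vanishes on constants. In particular, $|(A_\eps v,w)|\le|v|_\eps|w|_\eps$. Writing $v=R_\eps v+\eps A_\eps v$, we find
\begin{equation}\label{min}
 |v|_\eps^2=\|\nabla R_\eps v\|^2+\eps^{-1}\|v-R_\eps v\|^2
 =\min_{w\in V}\bigl\{\|\nabla w\|^2+\eps^{-1}\|v-w\|^2\bigr\},
\end{equation}
because $w+\eps Aw=v$ is the Euler equation of the minimum problem. The seminorm $|\cdot|_\eps$ inherits the properties of $\|\nabla\cdot\|$ that we need.

\begin{lemma}\label{LA}
Let $v\in H$, and let $\gamma:\R\to\R$ be Lipschitz continuous. Then:
\begin{itemize}
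\item[(a)] $\|v-\bar v\|\le c|v|_\eps$, and $|v|_\eps\le\|\nabla v\|$ if $v\in V$;
\item[(b)] $|\gamma(v)|_\eps\le\operatorname{Lip}(\gamma)\,|v|_\eps$;
\item[(c)] $(A_\eps v,\gamma(v))\ge0$ if $\gamma$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w:=R_\eps v$. We have $\|v-\bar v\|\le\|v-w\|+c\|\nabla w\|\le c|v|_\eps$. For the rest of (a), use $v$ as a competitor in \eqref{min}. For (b), use $\gamma(w)$ as a competitor for $\gamma(v)$. Finally, $A_\eps v=Aw=(v-w)/\eps$, so that
\[
 (A_\eps v,\gamma(v))=\int_\Omega\nabla w\cdot\nabla\gamma(w)+\eps^{-1}\bigl(v-w,\gamma(v)-\gamma(w)\bigr)\ge0 .\qedhere
\]
\end{proof}

Let $\beta_\eps$ be the Yosida approximation of $\beta$, and $\hat\beta_\eps$ its primitive vanishing at $0$. Recall from \cite[Ch.~II]{Br} that $\beta_\eps$ is nondecreasing and Lipschitz, and that
\[
 \beta_\eps(0)=0,\qquad 0\le\hat\beta_\eps\le\hat\beta,\qquad \beta_\eps(r)\in\beta\bigl((\mathrm{Id}+\eps\beta)^{-1}r\bigr),\qquad (\mathrm{Id}+\eps\beta)^{-1}r=r-\eps\beta_\eps(r).
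\]
The approximate problem is
\begin{equation}\label{ODE}
 \dt\phi_\eps+\phi_\eps+A_\eps\mu_\eps=u,\qquad
 \mu_\eps=A_\eps\phi_\eps+\beta_\eps(\phi_\eps)+\pi(\phi_\eps),\qquad \phi_\eps(0)=\phi_0 .
\end{equation}
It is an ordinary differential equation in $H$ with a globally Lipschitz vector field and a forcing term in $L^2(H)$. So it has a unique solution $\phi_\eps\in H^1(H)$. Then $\mu_\eps\in H^1(H)$ as well, and $\bar\phi_\eps=m$.

\subsection{The a priori estimate}

We drop the index $\eps$ from $\phi_\eps$ and $\mu_\eps$. The function $\zeta:=A_\eps\phi+\beta_\eps(\phi)=\mu-\pi(\phi)$ is the gradient at $\phi$ of the nonnegative convex $C^1$ functional
\[
 \Psi(v):=\tfrac12|v|_\eps^2+\int_\Omega\hat\beta_\eps(v),\qquad v\in H .
\]
By \eqref{hpd} and Lemma~\ref{LA}(a), $\Psi(\phi_0)\le c$.

\step{The mean value of $\zeta$}
Fix $\delta>0$ with $\mathcal I+[-\delta,\delta]\subset D$. Convexity of $\Psi$, applied with the two constants $r=m(t)\pm\delta$, gives
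\[
 \pm\delta|\Omega|\,\bar\zeta-(\zeta-\bar\zeta,\phi-m)=(\zeta,r-\phi)\le\Psi(r)\le|\Omega|\,\hat\beta(r)\le c .
\]
Hence Lemma~\ref{LA}(a) yields, at every time,
\begin{equation}\label{zeta}
 \|\zeta\|\le c+c\,(1+|\phi|_\eps)\,|\zeta|_\eps .
\end{equation}

\step{The energy inequality}
Test \eqref{ODE} by $\zeta$. Using $(\phi,\zeta)\ge0$, Lemma~\ref{LA}(b) and \eqref{zeta}, we obtain
\[
 \tfrac d{dt}\Psi(\phi)+|\zeta|_\eps^2\le\|u\|\,\|\zeta\|+L|\phi|_\eps|\zeta|_\eps
 \le\tfrac12|\zeta|_\eps^2+c\,(1+\|u\|^2)\bigl(1+\Psi(\phi)\bigr).
\]
Since $\|u\|^2\in L^1(0,T)$, Gronwall's lemma bounds $\sup\Psi(\phi)$ and $\int_0^T|\zeta|_\eps^2$. As $\bar\phi=m$ and $|\mu-\zeta|_\eps\le L|\phi|_\eps$, it follows that
\begin{equation}\label{E1}
 \sup_{[0,T]}\bigl(\|\phi\|+|\phi|_\eps\bigr)+\int_0^T|\mu|_\eps^2\le c .
\end{equation}
By Lemma~\ref{LA}(c), $\|A_\eps\phi\|^2+\|\beta_\eps(\phi)\|^2\le\|\zeta\|^2$. So \eqref{zeta} and \eqref{E1} give, at every time,
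\begin{equation}\label{E2}
 \|A_\eps\phi\|+\|\beta_\eps(\phi)\|+\|\mu\|\le c\,(1+|\mu|_\eps).
\end{equation}

\subsection{Proof of Theorem~\ref{TW}}\label{Slim}

We have $\|A_\eps\mu_\eps\|_{V^*}\le\|\nabla R_\eps\mu_\eps\|\le|\mu_\eps|_\eps$, so $\dt\phi_\eps$ is bounded in $L^2(V^*)$. By \eqref{min}, \eqref{E1}, \eqref{E2} and (S), along a sequence $\eps\to0$,
\begin{align*}
 R_\eps\phi_\eps&\to\phi&&\text{weakly star in }H^1(V^*)\cap L^\infty(V)\cap L^2(W)\text{ and strongly in }C(H),\\
 R_\eps\mu_\eps&\to\mu&&\text{weakly in }L^2(V),\\
 \beta_\eps(\phi_\eps)&\to\xi&&\text{weakly in }L^2(H),
\end{align*}
and the limits satisfy \eqref{K1}. Since $\|v-R_\eps v\|\le\sqrt\eps\,|v|_\eps$, also $\phi_\eps\to\phi$ strongly in $C(H)$ and $\mu_\eps\to\mu$ weakly in $L^2(H)$. Writing $A_\eps=AR_\eps$, we pass to the limit in \eqref{ODE}. This gives $\phi(0)=\phi_0$ and the two equations in \eqref{P}.

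Finally, $\beta_\eps(\phi_\eps)\in\beta(\phi_\eps-\eps\beta_\eps(\phi_\eps))$, and the argument on the right tends to $\phi$ strongly in $L^2(Q)$. The graph of a maximal monotone operator is strongly--weakly closed \cite[Prop.~2.5]{Br}, so $\xi\in\beta(\phi)$. Together with Section~\ref{CD}, this proves the theorem. \qed

\section{Regularity and separation}\label{RS}

\subsection{Regularity}\label{SReg}

We prove Theorem~\ref{TR}(i), working again with \eqref{ODE} and omitting the index $\eps$.

\step{The initial value}
Choose a compact interval in $D$ containing $0$ and the range of $\phi_0$. The map $(\mathrm{Id}+\eps\beta)^{-1}$ is a nondecreasing contraction that fixes $0$, so it sends this interval into itself. Hence $\beta_\eps$ is Lipschitz there, uniformly in $\eps$. Since $A\phi_0\in V$ and $\mu(0)=R_\eps A\phi_0+\beta_\eps(\phi_0)+\pi(\phi_0)$, we get
\[
 |\mu(0)|_\eps\le\|\nabla\mu(0)\|\le c .
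\]

\step{The estimate}
Put $g:=u-\phi$, so that $\dt\phi=g-A_\eps\mu$ and $\|g\|\le c$. Testing this equation by $\dt\phi$ gives
\begin{equation}\label{dtphi}
 \|\dt\phi\|^2\le\|g\|^2+2|\mu|_\eps|\dt\phi|_\eps .
\end{equation}
The monotonicity of $\beta_\eps$, applied to difference quotients in time, gives
\[
 (\dt\mu,\dt\phi)\ge|\dt\phi|_\eps^2-L\|\dt\phi\|^2\qquad\text{a.e.\ in }(0,T).
\]
The function $\Lambda:=\frac12|\mu|_\eps^2-(g,\mu)$ satisfies $\Lambda'=-(\dt\phi,\dt\mu)+(\dt\phi-\dt u,\mu)$. By \eqref{dtphi} and \eqref{E2},
\[
 \Lambda'+|\dt\phi|_\eps^2\le(L+1)\|\dt\phi\|^2+\|\dt u\|^2+\|\mu\|^2
 \le\tfrac12|\dt\phi|_\eps^2+c\bigl(1+|\mu|_\eps^2+\|\dt u\|^2\bigr).
\]
The last bracket is bounded in $L^1(0,T)$ by \eqref{E1}. Also $\frac14|\mu|_\eps^2-c\le\Lambda\le|\mu|_\eps^2+c$ by \eqref{E2}. Integrating, and using \eqref{dtphi} again, we find
\[
 \sup_{[0,T]}|\mu|_\eps^2+\int_0^T\bigl(|\dt\phi|_\eps^2+\|\dt\phi\|^2\bigr)\le c .
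\]
By \eqref{min} and \eqref{E2}, the three sequences of Section~\ref{Slim} are therefore bounded in $H^1(V)\cap L^\infty(W)$, $L^\infty(V)$ and $L^\infty(H)$, respectively. The bounds pass to the limit, and (S) gives the bound in $C(\overline Q)$. \qed

\subsection{The separation property}

\step{Proof of Theorem~\ref{TR}(ii)}
Here $\beta(r)=\ln\frac{1+r}{1-r}$. At almost every time, part (i) gives
\[
 A\phi+\xi=\zeta:=\mu-\pi(\phi),\qquad \xi=\beta(\phi),\qquad \|\phi\|_W+\|\zeta\|_V\le c .
\]
Fix such a time. The truncation $\xi_k$ of $\xi$ at the levels $\pm k$ is a nondecreasing Lipschitz function of $\phi$. For even $n\ge2$, testing by $\xi_k^{n-1}$ gives $\int_\Omega\xi_k^n\le\int_\Omega\zeta\,\xi_k^{n-1}$. By H\"older's inequality and monotone convergence, $\int_\Omega\xi^n\le\int_\Omega\zeta^n$. Since $(1-|\phi|)^{-1}\le e^{|\xi|}$, the power series of $\cosh$ and (T) yield
\[
 \int_\Omega(1-|\phi|)^{-5}\le2\int_\Omega\cosh(5\xi)\le2\int_\Omega\cosh(5\zeta)\le c .
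\]
Suppose that $1-|\phi(x_0)|\le s$ for some $x_0\in\overline\Omega$ and $s\in(0,1]$. As $\phi$ is bounded in $C^{0,1/2}(\overline\Omega)$, we have $1-|\phi|\le cs$ on $\Omega\cap B(x_0,s^2)$. This set has area at least $s^4/c$. Thus $s^4s^{-5}\le c$, that is, $s\ge1/c$. This proves (ii) at almost every time, and then everywhere by continuity. \qed

\step{Proof of Theorem~\ref{TR}(iii)}
By (ii), $\xi$ is bounded, and $f$ is smooth on a compact interval containing all values of $\phi$. Hence $\mu_0:=A\phi_0+f'(\phi_0)\in W$, and $(\phi_0,\mu_0,\beta(\phi_0))$ is a stationary solution for the source $u_0:=\phi_0+A\mu_0\in H$. Lemma~\ref{Lip} gives
\[
 \|\phi(\tau)-\phi_0\|\le c\|u-u_0\|_{L^1(0,\tau;H)}\le c\tau .
\]
Applying the lemma to $\phi(\cdot+\tau)$ and $\phi$, we get
\[
 \|\phi(\cdot+\tau)-\phi\|_{C([0,T-\tau];H)\cap L^2(0,T-\tau;W)}\le c\tau+c\tau\|\dt u\|_{L^1(H)} .
\]
So $\dt\phi$ is bounded in $L^\infty(H)\cap L^2(W)$. Then $A\mu=u-\phi-\dt\phi$ is bounded in $L^\infty(H)$, and $\mu$ in $L^\infty(W)\subset L^\infty(Q)$. \qed

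\section{The control problem}\label{CP}

This section proves Theorem~\ref{TO}. By \eqref{GB}, $[a,b]\subset D$ and $\hat\beta$ is differentiable on $[a,b]$. So every solution with $u\in\Uad$ satisfies $\xi+\pi(\phi)=f'(\phi)$, and it is unique by \eqref{cd1}.

\subsection{The state and the adjoint state}

\step{Existence of the state}
Let $u\in\Uad$. For $s\in[0,1]$, let $m_s$ be the function \eqref{mean} for the admissible control $su$. The set of those $s$ for which $m_s([0,T])\subset D$ is open in $[0,1]$. It contains $0$, since $\bar\phi_0\in D$ and $0\in\overline D$. By Theorem~\ref{TW} and \eqref{GB}, it equals the closed set of those $s$ for which $m_s([0,T])\subset[a,b]$. Hence it contains $1$, and Theorem~\ref{TW} applies to $u$.

\step{Existence of the adjoint state}
After eliminating $q$, the first equation in \eqref{adj} reads
\[
 -\langle\dt p,v\rangle+(p,v)+(Ap,Av+\kappa v)=(g_1,v)+(g_3,Av+\kappa v)\qquad\text{for all }v\in W .
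\]
Since $\kappa\in L^\infty(Q)$, the bilinear form on the left satisfies the hypotheses of (L). Reversing time, we obtain a unique $p\in H^1(W^*)\cap L^2(W)$ with $p(T)=g_2$, and $q=Ap-g_3\in L^2(H)$.

\subsection{Necessary conditions for optimality}

Let $u\in\Uad$ have the state $(\phi,\mu)$. Put $h:=u-u^*$, $y:=\phi-\phi^*$, $z:=\mu-\mu^*$ and $\rho:=f'(\phi)-f'(\phi^*)-\kappa y$. Then
\begin{equation}\label{diff}
 \dt y+y+Az=h,\qquad z=Ay+\kappa y+\rho,\qquad y(0)=0 .
\end{equation}
By \eqref{GB} and Taylor's formula, $|\rho|\le cy^2$. Lemma~\ref{Lip} and the embedding $W\subset L^\infty(\Omega)$ give
\begin{equation}\label{rho}
 \|y\|_{C(H)\cap L^2(W)}+\|z\|_{L^2(Q)}\le c\|h\|_{L^2(Q)},\qquad
 \|\rho\|_{L^2(Q)}\le c\|y\|_{C(H)}\|y\|_{L^2(W)}\le c\|h\|_{L^2(Q)}^2 .
\end{equation}
From \eqref{diff} and \eqref{adj},
\begin{align*}
 \langle\dt y,p\rangle&=(h,p)-(y,p)-(z,q+g_3),\\
 \langle\dt p,y\rangle&=(p,y)+(q,z-\rho)-(g_1,y).
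\end{align*}
Adding these identities and integrating in time, we find
\[
 \int_Qg_1y+\int_\Omega g_2\,y(T)+\int_Qg_3z=\int_Qph-\int_Qq\rho .
\]
Expanding the four squares in the cost therefore gives the exact formula
\begin{align*}
 \mathcal J(u)-\mathcal J(u^*)={}&\int_Q(p+\alpha_4u^*)h-\int_Qq\rho\\
 &+\frac12\int_Q\bigl(\alpha_1y^2+\alpha_3z^2+\alpha_4h^2\bigr)+\frac{\alpha_2}2\|y(T)\|^2 .
\end{align*}
By \eqref{rho}, all terms on the right except the first are bounded by $c\|h\|^2_{L^2(Q)}$. If $u^*$ is optimal, we use this with $u^*+s(u-u^*)\in\Uad$, $0<s\le1$, in place of $u$:
\[
 0\le s\int_Q(p+\alpha_4u^*)(u-u^*)+cs^2\|u-u^*\|_{L^2(Q)}^2 .
\]
Dividing by $s$ and letting $s\to0$ proves \eqref{VI}.

\step{Regularity of the adjoint state}
Assume that $\alpha_2\phi_\Omega\in V$ and $\alpha_3\mu_Q\in L^2(V)$. As $\phi^*\in C(H)\cap L^\infty(V)$, we have $\phi^*(T)\in V$. Hence $g_2\in V$, $g_3\in L^2(V)$, and
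\[
 -\dt p+p+A^2p=F:=g_1-\kappa q+Ag_3\in L^2(V^*).
\]
Let $\{e_j\}$ be an orthonormal basis of $H$ with $Ae_j=\lambda_je_j$. Put $\ell_j:=1+\lambda_j$, $p_j:=(p,e_j)$ and $F_j:=\langle F,e_j\rangle$. Multiply $-p_j'+(1+\lambda_j^2)p_j=F_j$ by $\ell_jp_j$, and use $1+\lambda_j^2\ge\ell_j^2/2$ and Young's inequality. This gives
\[
 \ell_j\,p_j(t)^2+\frac{\ell_j^3}2\int_t^Tp_j^2\le\ell_j\,(g_2,e_j)^2+\frac2{\ell_j}\int_0^TF_j^2 .
\]
The right-hand sides sum to $\|g_2\|_V^2+2\|F\|_{L^2(V^*)}^2$. Thus $p\in L^\infty(V)$ and $Ap\in L^2(V)$. Then $q\in L^2(V)$, and $\dt p\in L^2(V^*)$ by \eqref{adj}. This completes the proof of Theorem~\ref{TO}. \qed

\begin{remark}
Fr\'echet differentiability of the control-to-state map was not used, but it follows at once on any open set of controls whose states take values in $[a,b]$. The linearized system is \eqref{diff} with $\rho=0$. By (L), the solution of \eqref{diff} in $(C(H)\cap L^2(W))\times L^2(H)$ depends linearly and continuously on $(h,\rho)\in L^2(Q)^2$. So $(y,z)$ differs from the linearized state by at most $c\|\rho\|_{L^2(Q)}\le c\|h\|_{L^2(Q)}^2$.
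\end{remark}

\end{document}
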